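\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The cone theorem for $3$-folds over imperfect fields]{On the cone theorem for $3$-folds over imperfect fields of characteristic $p>0$}
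\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cone theorem of Das and Waldron for $\bQ$-factorial dlt $3$-folds over $F$-finite fields, including the bound on the length of extremal rays. The proof constructs no flips or contractions, resolves singularities only in dimension two, and works in every positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For singular threefolds in positive characteristic, the cone theorem has been one of the last parts of the log minimal model program (LMMP) to be proved, rather than the first. After partial results in \cite{Kee99,CTX15,Tan18}, the full statement in characteristic $p>5$ was obtained by Birkar and Waldron over algebraically closed fields \cite{BW17}, and by Das and Waldron over $F$-finite fields \cite[Theorem 1.1]{DW22}. The second version is the one which applies to generic fibers of fibrations. Further extensions are in \cite{BMP,Wal23}.

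The main difficulty is to bound the length of a small extremal ray. In \cite{BW17,DW22} this is done by contracting the ray, flipping it, and running an LMMP on a common resolution. The cone theorem thereby comes to depend on Keel's base point free theorem, complements and global $F$-regularity for surfaces, the existence of flips, special termination and resolution of threefolds. Waldron's recent argument for fourfolds \cite{Wal26} uses dlt modifications and the ACC for log canonical thresholds instead, and these also rest on the LMMP.

In this article we bound the length directly. Apart from standard facts on positivity, duality and convexity, we need only bend and break, adjunction to a divisor, and resolution of surfaces.

\begin{theorem}\label{thm:cone}
Let $k$ be an $F$-finite field of characteristic $p>0$, and let $(X,B)$ be a $\bQ$-factorial dlt pair with $\bR$-boundary, projective over $k$, with $\dim X\leq 3$. There are countably many curves $C_i$, $i\in I$, with the following properties.
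\begin{enumerate}
\item $\NE(X)=\NE(X)_{K_X+B\geq0}+\sum_{i\in I}\bR_{\geq0}[C_i]$.
\item For each ample $\bQ$-divisor $A$, some finite subset $I_A\subseteq I$ satisfies
\[\NE(X)=\NE(X)_{K_X+B+A\geq0}+\sum_{i\in I_A}\bR_{\geq0}[C_i].\]
\item The rays $\bR_{\geq0}[C_i]$ have no accumulation ray in $\NE(X)_{K_X+B<0}$.
\item If $d_{C_i}$ is the positive integer of Definition \ref{def:d}, then
\[0<-(K_X+B)\cdot_kC_i\leq 6d_{C_i},\]
and $d_{C_i}$ divides $D\cdot_kC_i$ for every Cartier divisor $D$ on $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
The integer $d_C$ is uniquely determined by \eqref{eq:d}, and the same formula characterizes the constant of Das and Waldron \cite[Lemma 4.1]{DW22}. So for $p>5$ the theorem is exactly \cite[Theorem 1.1]{DW22}. No result of that paper enters the proof. We bypass, and do not reprove, its theorems on flips, contractions, base point freeness and minimal models. Nor do we address the refinements in \cite{Wal23}, where $k$ need not be $F$-finite and the $C_i$ are shown to be images of rational curves.
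\end{remark}

Here is the idea. Suppose a curve $C$ spanning a small ray violates the bound. If $(X,B)$ were $F$-pure at the generic point of $C$, the method of Musta\c{t}\u{a} and Schwede \cite{MS14} would give a divisor $N$ with $N\cdot C=0$, and a section of $N$ which vanishes at a point $y\in C$ but not on all of $C$. This is absurd. A klt pair need not be $F$-pure, so the trace of Frobenius need not be surjective. However, near the generic point of $C$ there is a nonzero ideal $\fa$ which is contained in the trace of $\fa^q$, for $q$ a suitable power of $p$ (Lemma \ref{lem:ideal}). This allows us to produce, for every $j$, sections of $jN$ which vanish to order $j$ at $y$ but to bounded order along $C$. That is just as absurd.

\begin{remark}
To our knowledge, the new point is the use of $\fa$ in place of $F$-purity in Proposition \ref{prop:small}. The surrounding techniques are borrowed. Iterating a Frobenius generation statement to obtain a numerical inequality follows \cite{Pat14,Mus13}, and compare \cite{PS14}. Making the trace surjective on sections by a large ample twist, and working on a blowup, follow \cite{Pat14,ST14}. Section \ref{sec:cone1} combines Keel's adjunction trick \cite{Kee99}, Tanaka's base change formula \cite{Tan18} and a known use of bend and break; see \cite[Theorem 1.11]{Bir16}, and also \cite[Corollary 1.5]{CTX15}, found independently by McKernan. The final convexity argument is standard; compare \cite{Spi20,Wal26}.
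\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the tools we quote, and Section \ref{sec:fields} deals with the ground field. Section \ref{sec:cone1} treats rays of fiber or divisorial type. In Section \ref{sec:frob} we construct the ideal $\fa$. Section \ref{sec:cone2} treats small rays and ends with the proof of Theorem \ref{thm:cone}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Varieties and positivity}
Throughout, $k$ is an $F$-finite field of characteristic $p>0$, meaning that $[k:k^p]<\infty$. Varieties are integral, but not necessarily geometrically integral, and subvarieties are closed. Intersection numbers are taken over the ground field of the variety in question. Our terminology for pairs is that of \cite{Kol13}.

We use two standard facts about $\bR$-Cartier divisors on a projective variety $X$; see \cite[\S\S1.4, 2.2, 2.3]{Laz04}, and \cite{Cut15} for arbitrary ground fields. A divisor is \emph{big} if it is numerically equivalent to the sum of an ample and an effective $\bR$-Cartier divisor.
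\begin{enumerate}
\item[(P1)] A divisor $A$ is ample if and only if it is positive on $\NE(X)\setminus\{0\}$. In that case the sets $\{z\in\NE(X):A\cdot z\leq c\}$ are compact.
\item[(P2)] A nef divisor $L$ is big if and only if $L^{\dim X}>0$.
\end{enumerate}

\begin{lemma}\label{lem:ample}
Let $L$ and $D$ be $\bR$-Cartier divisors on a projective variety $X$, with $L$ nef. Suppose that for each subvariety $V$ of positive dimension, either $L|_V$ is big or $D|_V$ is ample. Then $D+tL$ is ample for $t\gg0$.
\end{lemma}

\begin{proof}
Fix an ample divisor $H$. We show by induction on $\dim V$ that $(D+tL-\delta H)|_V$ is nef for all large $t$ and all small $\delta>0$; the case $V=X$ gives the lemma. This is clear if $V$ is a point or $D|_V$ is ample. Otherwise $L|_V\equiv A+G$ with $A$ ample and $G$ effective. For $t\gg0$, the divisor $D+tL-H$ is then positive on every curve of $V$ not contained in $\Supp G$. Apply the induction hypothesis to the components of $\Supp G$.
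\end{proof}

\subsection{The trace of Frobenius}
Let $X$ be a normal variety with a chosen canonical divisor. We regard divisorial sheaves as subsheaves of $K(X)$. For $q=p^e$, duality for the finite morphism $F^e$ gives the trace $F^e_*\sO_X(K_X)\to\sO_X(K_X)$. It extends to an additive map $T_q:K(X)\to K(X)$ such that
\begin{equation}\label{eq:trace}
T_q(f^qg)=fT_q(g),\qquad T_{qq'}=T_q\circ T_{q'},\qquad T_q\big(\sO_X((1-q)K_X)\big)\subseteq\sO_X.
\end{equation}
The last inclusion follows from the projection formula on the regular locus, and then from normality. A normal birational model of $X$, with the compatible canonical divisor, gives the same map $T_q$. For an ideal $\fc$, we write $\fc^{[q]}$ for the ideal generated by the $q$-th powers of its elements.

\begin{lemma}\label{lem:snc}
Let $Y$ be a regular variety and $D$ a $\bQ$-divisor whose fractional part has snc support. Then $T_q$ induces a surjection of sheaves
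\[F^e_*\sO_Y(K_Y+\lceil qD\rceil)\to\sO_Y(K_Y+\lceil D\rceil).\]
\end{lemma}

\begin{proof}
Work in a local ring $(S,\fm)$ of $Y$. The divisor $Z=q\lceil D\rceil-\lceil qD\rceil$ has snc support and coefficients in $[0,q-1]$, so its equation $z$ is not in $\fm^{[q]}$. As $F^e_*S$ is free, some $S$-linear map $F^e_*S\to S$ sends $z$ to $1$. By duality, once $\omega_S$ is trivialized, every such map is multiplication by an element of $S$ followed by the trace. Hence $F^e_*\sO_Y(K_Y-Z)\to\sO_Y(K_Y)$ is surjective. Now twist by $\lceil D\rceil$.
\end{proof}

\subsection{Resolution in codimension two}\label{sub:res}
A normal excellent surface together with a divisor has a projective log resolution \cite{Lip78}, \cite[\S2.2]{Kol13}. Apply this to $\Spec\sO_{X,\eta}$, where $\eta$ is the generic point of a curve $C$ on a normal threefold $X$, and spread out. Since the regular and snc loci are open and the morphism is proper, any divisor on $X$ has a projective log resolution over some affine open set meeting $C$.

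\subsection{Adjunction and bend and break}

\begin{theorem}[{\cite[\S4.1]{Kol13}}]\label{thm:adj}
Let $X$ be a normal $\bQ$-factorial variety and $\Theta\geq0$ an $\bR$-divisor in which a prime divisor $V$ has coefficient $1$. Then on the normalization $V^\nu$ we have $(K_X+\Theta)|_{V^\nu}\sim_{\bR}K_{V^\nu}+\Delta$ for some $\Delta\geq0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem II.5.8]{Kol96}}]\label{thm:bb}
Let $W$ be a normal projective variety over an algebraically closed field and $M$ a nef $\bR$-divisor. Let $\gamma$ be a smooth projective curve in the smooth locus of $W$ with $K_W\cdot\gamma<0$. Then $W$ contains a rational curve $\Gamma$ with
\[M\cdot\Gamma\leq2\dim W\,\frac{M\cdot\gamma}{-K_W\cdot\gamma}.\]
\end{theorem}

\section{Field extensions}\label{sec:fields}

\begin{definition}\label{def:d}
Let $C$ be a curve on a projective variety $X$. Write the cycle of $C_{\kb}=C\otimes_k\kb$ as $\sum m_i\overline{C}_i$, with the $\overline{C}_i$ integral. We set $d_C=\sum m_i$ and $\langle C\rangle=[C]/d_C\in\NE(X)$.
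\end{definition}

Degrees are unchanged by field extension, and the $\overline{C}_i$ are conjugate under $\operatorname{Aut}(\kb/k)$. So if $\overline{C}$ is any one of them, every $\bR$-Cartier divisor $D$ on $X$ satisfies
\begin{equation}\label{eq:d}
D\cdot_kC=d_C\,(D_{\kb}\cdot_{\kb}\overline{C}).
\end{equation}
In particular $D\cdot\langle C\rangle$ is an integer whenever $D$ is Cartier. The classes $\langle C\rangle$ therefore lie in a lattice, and (P1) gives the following.

\begin{lemma}\label{lem:finite}
If $A$ is an ample $\bR$-divisor and $c\in\bR$, then only finitely many classes $\langle C\rangle$ satisfy $A\cdot\langle C\rangle\leq c$. \qed
\end{lemma}

The next lemma is our substitute for rational points; compare \cite[\S9.1]{BLR90}.

\begin{lemma}\label{lem:points}
Suppose $k$ is separably closed. Every nonempty open subset $C^0\subseteq C$ contains a closed point $z$ with an element $u_z\in\sO_{C,z}$ such that $\dim_k\sO_{C,z}/(u_z)=d_C$.
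\end{lemma}

\begin{proof}
Here $C_{\kb}\to C$ is a homeomorphism, and the cycle of $C_{\kb}$ is $d_C\overline{C}$. The field $K(\overline{C})$ is generated over $\kb$ by $K(C)$, so some $u\in K(C)$ has $du\neq0$ in $\Omega_{K(\overline{C})/\kb}$. After shrinking $C^0$, the function $u$ is regular on $C^0$ and defines an \'etale map $\overline{C}{}^0\to\mathbb{A}^1_{\kb}$. As $k$ is infinite, this map takes a value $a\in k$ at some point $\overline{z}$, and $u-a$ is a uniformizer of $\overline{C}$ there. If $z$ is the image of $\overline{z}$, then \cite[Lemma 1.7.2]{Ful98} gives
\[\dim_k\sO_{C,z}/(u-a)=\operatorname{length}\sO_{C_{\kb},\overline{z}}/(u-a)=d_C.\qedhere\]
\end{proof}

We also need part of \cite[Theorem 1.1]{Tan18}, and recall Tanaka's argument.

\begin{lemma}\label{lem:tanaka}
Let $V$ be a normal variety, let $W$ be the normalization of a reduced irreducible component of $V_{\kb}$, and let $\pi:W\to V$ be the induced map. Then over the regular locus of $V$ we have $\pi^*K_V\sim K_W+\Delta$ for some $\Delta\geq0$.
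\end{lemma}

\begin{proof}
The variety $W$ is the base change of the analogous variety over a finite extension of $k$. Such an extension is a separable one followed by adjunctions of $p$-th roots. It is enough to treat one step of this tower, and we may assume that $V$ is regular by discarding a subset of codimension two.

A separable step is \'etale. Now adjoin $a^{1/p}$. If $a$ has a $p$-th root in $K(V)$, this root is a global function by normality, and the reduced base change is $V$ itself. Otherwise the base change is integral and Gorenstein, with dualizing sheaf pulled back from $V$. We then take $\Delta$ to be the conductor of its normalization.
\end{proof}

\section{Cone theorem I: bend and break}\label{sec:cone1}

\begin{proposition}\label{prop:large}
Let $(X,B)$ be as in Theorem \ref{thm:cone}, and let $A$ be an ample $\bR$-divisor such that $L=K_X+B+A$ is nef. Suppose that $L|_V$ is not big for some subvariety $V$ of dimension $n\geq1$ and codimension at most one. Then there is a curve $C$ with $L\cdot C=0$ and $A\cdot C\leq6d_C$.
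\end{proposition}

\begin{proof}
\emph{Step 1: Passing to $\kb$.}
If $L$ is not big, take $V=X$. Otherwise $V$ is a divisor, and $L-sV$ is big for small $s>0$. So $L\equiv G\geq0$ with $V\subseteq\Supp G$. Choose $a\geq0$ such that $V$ has coefficient $1$ in $B+aG$, and apply Theorem \ref{thm:adj} to $K_X+B+aG\equiv(1+a)L-A$.

In either case, let $W$ be obtained from $V^\nu$ as in Lemma \ref{lem:tanaka}, and keep the names $L$ and $A$ for the pullbacks to $W$. By that lemma,
\[K_W+\Delta\equiv cL-A\]
for some $c\geq1$ and $\Delta\geq0$. On $W$, the divisor $A$ is ample, $L$ is nef, and $L^n=0$ by (P2).

\medskip
\emph{Step 2: Finding the curve.}
For $\varepsilon>0$ the divisor $H=L+\varepsilon A$ is ample on $W$, and
\[L\cdot H^{n-1}\leq H^n=H^n-L^n=\varepsilon A\cdot\sum_{i=0}^{n-1}H^iL^{n-1-i}\leq n\varepsilon\,A\cdot H^{n-1}.\]
Approximate $H$ by an ample $\bQ$-divisor and intersect $n-1$ general members of a large multiple (if $n=1$, take $W$ itself). For any $\delta>0$, this gives a smooth projective curve $\gamma$ in the smooth locus of $W$, not contained in $\Supp\Delta$, with $L\cdot\gamma\leq\delta A\cdot\gamma$. Then $-K_W\cdot\gamma\geq(1-c\delta)A\cdot\gamma$.

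Fix a positive integer $t$. For $\delta$ small enough, Theorem \ref{thm:bb} yields a curve $\Gamma_t\subseteq W$ with
\[(A+tL)\cdot\Gamma_t\leq2n\frac{1+t\delta}{1-c\delta}\leq6+\frac1t.\]
Since $W\to X_{\kb}$ is finite, the image of $\Gamma_t$ in $X$ is a curve $C_t$. By \eqref{eq:d} and the projection formula, $(A+tL)\cdot\langle C_t\rangle\leq6+1/t$. By Lemma \ref{lem:finite}, a single class $\langle C\rangle$ occurs for infinitely many $t$. Letting $t\to\infty$ gives $L\cdot\langle C\rangle=0$ and $A\cdot\langle C\rangle\leq6$.
\end{proof}

\section{Frobenius on klt pairs over $F$-finite fields}\label{sec:frob}

For an $F$-pure pair, the conclusion of the next lemma holds with $\fa$ the unit ideal. For a klt pair we take a sufficiently deep multiplier ideal.

\begin{lemma}\label{lem:ideal}
Let $U$ be a normal affine variety and $B\geq0$ a $\bQ$-divisor with $(r-1)(K_U+B)=\Div(g)$, where $r=p^e>1$. Suppose there is a projective log resolution $\pi:Y\to U$ such that $K_Y+B_Y=\pi^*(K_U+B)$ with all coefficients of $B_Y$ less than $1$. Then there is a nonzero ideal $\fa\subseteq\sO_U(U)$ such that, for every power $q$ of $r$,
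\[\fa\subseteq T_q\big(g^{(q-1)/(r-1)}\,\fa^q\big).\]
\end{lemma}

\begin{proof}
Put $\sJ=\sO_Y(\lceil-B_Y\rceil)$ and $\phi(f)=T_r(gf)$. For $D=-\pi^*(K_U+B)$ we have $\sO_Y(K_Y+\lceil D\rceil)=\sJ$ and $\sO_Y(K_Y+\lceil rD\rceil)=g\sJ$. So Lemma \ref{lem:snc} gives an exact sequence of coherent sheaves
\[0\to\sK\to F^e_*\sJ\xrightarrow{\ \phi\ }\sJ\to0.\]
As $\pi$ is projective and birational and $U$ is affine, there is a Cartier divisor $G\geq0$ on $Y$ with $-G$ ample. Put $J_m=H^0(Y,\sJ(-mG))$. This is an ideal of $\sO_U(U)$, because $B\geq0$ and $U$ is normal.

By Serre's vanishing and finite generation theorems, after replacing $G$ by a multiple we have $J_1\neq0$ and, for all $m\geq1$,
\[H^1(Y,\sK(-mG))=0,\qquad J_{m+1}=J_m\cdot H^0(Y,\sO_Y(-G)).\]
The first equality gives $\phi(J_{rm})=J_m$. The hypothesis on $B_Y$ says that $\sO_Y\subseteq\sJ$, so $H^0(Y,\sO_Y(-G))\subseteq J_1$, and the second equality gives $J_m\subseteq J_1^m$. Thus for $q=r^i$,
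\[J_1=\phi^i(J_q)\subseteq\phi^i(J_1^q).\]
By \eqref{eq:trace} we have $\phi^i(f)=T_q(g^{(q-1)/(r-1)}f)$, so we may take $\fa=J_1$.
\end{proof}

\section{Cone theorem II: small rays}\label{sec:cone2}

\begin{proposition}\label{prop:small}
Let $(X,B)$ be as in Theorem \ref{thm:cone} with $\dim X=3$, and let $A$ be an ample $\bR$-divisor such that $L=K_X+B+A$ is nef. Suppose that $L|_V$ is big for every subvariety $V$ of dimension at least two. Then every curve $C$ with $L\cdot C=0$ satisfies $A\cdot C\leq6d_C$.
\end{proposition}

\begin{proof}
Suppose that $L\cdot C=0$ and $A\cdot C>6d_C$.

\medskip
\emph{Step 1: Reductions.}
We may perturb $B$ while keeping $L$ fixed, since the conditions on $A=L-K_X-B$ are open. As $X$ is $\bQ$-factorial and $(X,B)$ is dlt, slightly lowering the coefficients makes $B$ a $\bQ$-divisor with $(X,B)$ klt.

Next we remove $p$ from the index by a standard trick. Choose a Weil divisor $D\geq0$ with $D-K_X$ Cartier, and put $B'=B+(B+D)/(p^e-1)$. Then
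\[(p^e-1)(K_X+B')=p^e(K_X+B)+(D-K_X),\]
so the index of $K_X+B'$ is prime to $p$ for $e\gg0$. By \S\ref{sub:res}, $B+D$ has a projective log resolution over an affine open set $U$ meeting $C$. For $e\gg0$, the crepant pullback of $B'$ to it has coefficients less than $1$. Replacing $B$ by $B'$ and shrinking $U$, we may assume that $(r-1)(K_X+B)$ is Cartier on $X$ for some power $r>1$ of $p$, and that $(U,B|_U)$ satisfies the hypotheses of Lemma \ref{lem:ideal}. We make no further use of the $\bQ$-factorial and dlt assumptions.

Finally, replace $k$ by its separable closure, which is again $F$-finite, and replace $C\subseteq X$ by components of their base changes. Normality, canonical divisors and the log resolution are preserved, and $A\cdot\langle C\rangle$ is unchanged by \eqref{eq:d}. The hypothesis on $L$ is preserved by (P2), since each new subvariety is one of the conjugate components of the base change of an old one. So we may assume that $k$ is separably closed. Let $\fa\neq0$ be the ideal given by Lemma \ref{lem:ideal}.

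\medskip
\emph{Step 2: Blowing up two points of $C$.}
If $L|_V$ is big, the $L$-trivial curves of $V$ lie in a proper closed subset of $V$. Applying this to $X$ and then to surfaces shows that $X$ has only finitely many $L$-trivial curves. By Lemma \ref{lem:points}, choose distinct points $x,y\in C\cap U$ lying on no other $L$-trivial curve, together with elements $u_x$ and $u_y$.

For $z\in\{x,y\}$, lift $u_z$ to $\sO_{X,z}$. In the two-dimensional ring $\sO_{X,z}/(u_z)$, the image of the ideal of $C$ is primary to the maximal ideal, so it contains a system of parameters. Lift these two parameters to the ideal of $C$. Together with $u_z$ they define an ideal sheaf $\fc_z$ cosupported at $z$, such that $\fc_z\sO_C$ cuts out a Cartier divisor of degree $d_C$. Since $\fc_z$ has three generators at $z$, we have
\begin{equation}\label{eq:pigeon}
\fc_z^{(j+3)q}\subseteq(\fc_z^{j+1})^{[q]}\qquad\text{for all $j\geq0$ and all powers $q$ of $p$.}
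\end{equation}
Indeed, if $a_1+a_2+a_3=(j+3)q$ then $\sum\lfloor a_i/q\rfloor>j$.

Let $\mu:X'\to X$ be the blowup of $\fc=\fc_x\fc_y$. Write $\fc_z\sO_{X'}=\sO_{X'}(-E_z)$ and $E=E_x+E_y$. The strict transform $C'$ of $C$ is isomorphic to $C$, and $E_z\cdot C'=d_C$.

We apply Lemma \ref{lem:ample} to $\mu^*L$ and $\mu^*A-3E$. By (P2), a subvariety of $X'$ on which $\mu^*L$ is not big either lies in $E$ or is the strict transform of an $L$-trivial curve. The divisor $\mu^*A-3E$ is ample on $E$, because $-E$ is $\mu$-ample. It has degree $A\cdot C-6d_C>0$ on $C'$. It is positive on the other strict transforms, which miss $E$. Hence $\mu^*(t_0L-K_X-B)-3E$ is ample for some $t_0$.

This divisor stays ample if we add the pullback of a small class and a nonnegative multiple of $\mu^*L$. By Dirichlet's approximation theorem, there are $t\geq t_0$ and a Cartier divisor $N$ with $N-tL$ as small as we like in $N^1(X)_{\bR}$. Since $N\cdot C$ is an integer, we can therefore arrange that
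\[N\cdot C=0\qquad\text{and}\qquad P:=\mu^*(N-K_X-B)-3E\ \text{ is ample}.\]
Moving $N$ by a linear equivalence, we may also assume that $x\notin\Supp N$.

\medskip
\emph{Step 3: Producing sections.}
Let $q$ be a large power of $r$, and put $\sL=\sO_X((1-q)(K_X+B))$. As $B\geq0$, we have $T_q(\sL)\subseteq\sO_X$ by \eqref{eq:trace}. Now
\[\mu^*\big(qN+(1-q)(K_X+B)\big)-3qE=(q-1)P+\mu^*N-3E,\]
and $\mu_*\sO_{X'}(-mE)=\fc^m$ for $m\gg0$. So Serre vanishing on $X'$ and the Leray spectral sequence give $H^1(X,\fc^{3q}\sL(qN))=0$. Fix one such $q$. Then the restriction map
\begin{equation}\label{eq:jets}
H^0\big(X,\fc_y^{3q}\sL(qN)\big)\longrightarrow\sL_x/\fc_x^{3q}\sL_x
\end{equation}
is surjective.

For $j\geq0$, let
\[\Sigma_j=H^0\big(X,\fc_y^{j}\,\sO_X(jN)\big)\subseteq\sO_{X,x},\]
and let $\fb_j$ be the ideal of $\sO_{X,x}$ generated by $\Sigma_j$. We claim that
\begin{equation}\label{eq:claim}
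\fa\subseteq\fb_j\qquad\text{for all }j\geq0.
\end{equation}
This holds for $j=0$, as $1\in\Sigma_0$. Assume it for $j$, and consider the ideal $\tau=T_q(\fb_j^q\sL_x)$ of $\sO_{X,x}$. The element $g^{(q-1)/(r-1)}$ of Lemma \ref{lem:ideal} generates $\sL_x$, so that lemma gives $\fa\subseteq\tau$. It is therefore enough to show that $\tau\subseteq\fb_{j+1}$.

The ideal $\tau$ is additively generated by the elements $T_q(f\sigma)$, where $f\in\sL_x$ and $\sigma$ is a product of $q$ elements of $\Sigma_j$. By \eqref{eq:jets} and \eqref{eq:pigeon}, there is $h\in H^0(X,\fc_y^{3q}\sL(qN))$ with
\[f-h\in\fc_x^{3q}\sL_x\subseteq\fm_x^{[q]}\sL_x.\]
Hence $T_q(f\sigma)-T_q(h\sigma)\in\fm_x\tau$. On the other hand, $h\sigma$ is a global section of
\[\fc_y^{(j+3)q}\sL(q(j+1)N)\subseteq(\fc_y^{j+1})^{[q]}\sL(q(j+1)N),\]
so $T_q(h\sigma)\in\Sigma_{j+1}$ by \eqref{eq:trace}. Thus $\tau=(\tau\cap\fb_{j+1})+\fm_x\tau$, and Nakayama's lemma gives $\tau\subseteq\fb_{j+1}$. This proves \eqref{eq:claim}.

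\medskip
\emph{Step 4: The contradiction.}
Put $M=\mu^*N-E_y$. Then $\Sigma_j\subseteq H^0(X',\sO_{X'}(jM))$ and $M\cdot C'=-d_C<0$. Let $\eta$ be the generic point of $C'$, which we identify with that of $C$. Let $\mathcal{I}_m\subseteq\sO_{X'}$ be the $m$-th symbolic power of the ideal of $C'$, consisting of the functions whose germ at $\eta$ lies in $\fm_\eta^m$.

Each $\mathcal{I}_m/\mathcal{I}_{m+1}$ is a torsion-free coherent sheaf on $C'$, so it embeds in a direct sum of line bundles. Its twist by $jM$ therefore has no nonzero sections for $j\gg0$. It follows that for each $m$ we have $\Sigma_j\subseteq\fm_\eta^m$ once $j$ is large. By \eqref{eq:claim} and Krull's intersection theorem, $\fa\subseteq\bigcap_m\fm_\eta^m=0$. This contradicts the choice of $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We may assume that $\dim X\geq1$. Call a ray $R$ \emph{negative} if $(K_X+B)\cdot R<0$. Call it \emph{exposed} if $R=\NE(X)\cap L^\perp$ for some nef $\bR$-divisor $L$, allowing $L=0$ when $\rho(X)=1$.

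Let $R$ be a negative exposed ray. By (P1), after scaling $L$ up, $A=L-(K_X+B)$ is ample. As $L$ is not ample, Lemma \ref{lem:ample} with $D=0$ shows that $L|_V$ is not big for some $V$ of positive dimension. If $V$ can be chosen of codimension at most one, apply Proposition \ref{prop:large}. Otherwise $\dim X=3$, $V$ is an $L$-trivial curve, and Proposition \ref{prop:small} applies. In both cases we get a curve $C$ with $L\cdot C=0$, which therefore spans $R$, and
\[0<-(K_X+B)\cdot C=A\cdot C\leq6d_C.\]
Choose one such curve in each negative exposed ray, and call these curves $C_i$, $i\in I$. Together with \eqref{eq:d}, this gives (4).

Now let $A$ be any ample $\bQ$-divisor, and put $I_A=\{i\in I:(K_X+B+A)\cdot C_i<0\}$. For $i\in I_A$ we have $A\cdot\langle C_i\rangle<6$, so $I_A$ is finite by Lemma \ref{lem:finite}. Fix an ample divisor $H$. Then $I=\bigcup_{m\geq1}I_{H/m}$ is countable. Moreover, every negative ray lies in one of the open half-spaces $\{K_X+B+H/m<0\}$, and each of these contains only finitely many $[C_i]$. This gives (3).

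A compact convex set in a finite-dimensional space is the convex hull of its extreme points, and each extreme point is a limit of exposed points \cite[Corollary 18.5.1, Theorem 18.6]{Roc70}. Apply this to $\{z\in\NE(X):H\cdot z=1\}$. Every negative extremal ray is then a limit of the rays $\bR_{\geq0}[C_i]$, and so is one of them by (3). Every class in $\NE(X)$ is a finite sum of classes on extremal rays. Sorting the summands by the sign of $K_X+B$ gives (1), and sorting them by the sign of $K_X+B+A$ gives (2).
\end{proof}

\end{document}
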